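# All-or-Nothing Generalized Assignment via Contention Resolution with Reserved Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two variants of the generalized assignment problem in which items come in groups, and a group earns its profit only when all of its items are packed. The first is Group GAP. The second, all-or-nothing GAP (AGAP), also requires the items of a group to be placed in distinct bins. The best published approximation ratios are $\frac16$ for Group GAP with groups of size at most $\frac m2$, and $\frac1{19}-\varepsilon$ for AGAP with groups of at most $\frac m2$ items. Here $m$ is the number of bins.

We determine the approximation threshold of AGAP when each group takes a small fraction of the total capacity. We give a $(\frac14-\varepsilon)$-approximation algorithm, and we show that $\frac14$ is optimal under the Small Set Expansion Hypothesis. Both statements also hold for Group GAP with groups of logarithmic cardinality. Without the assumption on total size, we improve the ratio for AGAP from $\frac1{19}$ to $\frac1{8.75}$. Finally, if a group may have up to $m$ items, then AGAP has no constant-factor approximation under the Exponential Time Hypothesis.

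The main tool is a contention resolution scheme for a single bin. It retains essentially half of the profit proposed to the bin, while *reserving* room for the big items that other bins reject.

## 1 Introduction

In the *generalized assignment problem* (GAP), items are packed in bins of limited capacity, and the profit of an item depends on its bin. In many allocation tasks an item is useful only together with certain other items. This leads to the two problems studied here.

An instance consists of $m$ unit-sized bins and $n$ items, partitioned into groups. Item $i$ has size $s_i\in(0,1]$ and profit $p_{i,j}\ge 0$ in bin $j$. A solution selects some groups and packs *all* of their items, so that each bin has load at most $1$. The goal is to maximize the total profit, and we denote the optimum by $\mathrm{OPT}$. This is *Group GAP* [11]. In *all-or-nothing GAP* (AGAP) [1], a bin may also contain at most one item from each group.

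For a group $G$, we call $|G|$ its *cardinality* and $s(G)=\sum_{i\in G}s_i$ its *size*. An instance is *$\delta$-small* if $s(G)\le\delta m$ for every group.

AGAP was introduced to model advertising campaigns [1]. A bin is a commercial break, and a group is a campaign. The campaign is paid for only if all of its ads are aired, in different breaks. Group GAP models the storage of segmented videos on servers [11]. In a large system of either kind, one campaign or video takes a small share of the capacity, so the instance is $\delta$-small for a small $\delta$.

### 1.1 Prior Work

Fleischer et al. [7] gave a $(1-e^{-1})$-approximation for GAP, and Feige and Vondrák [5] improved the ratio by a tiny constant. Viswanathan [16] recently showed that a ratio above $\frac{129}{145}$ is hard to achieve under the Unique Games Conjecture.

Adany et al. [1] obtained a $(\frac1{19}-\varepsilon)$-approximation for AGAP when each group has at most $\frac m2$ items. They also gave better ratios for special cases in which profits do not depend on the bin.

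Kulik, Sarpatwar, Schieber and Shachnai [11] obtained a $\frac16$-approximation for Group GAP with $s(G)\le\frac m2$. Their algorithm uses submodular maximization to select groups of total size at most $\frac m2$, and the reserved capacity then absorbs evicted items. They asked whether the idea of reserved capacity can improve the ratio for AGAP.

Chen and Zhang [4] showed that for Group GAP a ratio above $\frac12$ is NP-hard to achieve once groups of size above $\frac m3$ are allowed. They also ruled out any constant ratio for sizes above $\frac{2m}3$. We know of no published bound below $\frac12$ for $\delta$-small instances of either problem.

#### 1.1.1 Contention Resolution

A contention resolution scheme receives a random set of elements and keeps a feasible subset, so that each element survives with a guaranteed probability. Chekuri, Vondrák and Zenklusen [3] gave such a scheme for a knapsack. It handles big elements first and is analyzed by Markov's inequality. Online schemes appear in [6, 10].

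Our analysis borrows from Alaei [2] the device of attenuating each element so that its acceptance probability equals a prescribed value. In all of these schemes a rejected element disappears. In our setting it must still be packed somewhere.

### 1.2 Contribution and Techniques

Our main result is a randomized $(\frac14-\varepsilon)$-approximation for $\delta$-small instances, where $\delta$ depends only on $\varepsilon$ (Theorem 5). It applies to AGAP with $|G|\le\frac m2$ and to Group GAP with $|G|=O(\log n)$. Under the Small Set Expansion Hypothesis no better ratio is possible for either problem, even for groups of constant cardinality (Theorem 8).

The value $\frac14$ has a simple explanation. Suppose that we select a $\theta$ fraction of the groups of a fractional solution. Their unprofitable big items may close a $\theta$ fraction of the bins, and their profitable items may be spread evenly over all the bins. Only a $\theta(1-\theta)\le\frac14$ fraction of the profit then remains.

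To match this bound we must take $\theta\approx\frac12$ and lose only a further factor of $2$. That one factor has to pay both for contention within the bins and for packing everything that is rejected. We achieve this with a linear program strengthened by the bin packing inequalities of Martello and Toth [12], and with a new contention resolution scheme (Theorem 2). Each bin holds one *slot* for a big item, with exactly the size distribution that the linear program prescribes. The slots left unused then accommodate the rejected big items.

We prove two further results for AGAP.

* If $|G|\le\frac m2$ and group sizes are unrestricted, there is a $\frac1{8.75}$-approximation (Theorem 6). This answers the question of [11].
* If $|G|$ is unrestricted, there is no constant-factor approximation under the Exponential Time Hypothesis (Theorem 9). Thus the cardinality assumption of [1] cannot simply be dropped.

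We do not determine the exact threshold for groups of large size, or for Group GAP with groups of arbitrary cardinality.

## 2 Approximation Algorithm

We first state the tools, and then combine them. In Sections 2–4 we fix $\varepsilon\in(0,\frac1{20}]$ and set
$$\theta=\tfrac12-4\varepsilon,\qquad \delta=\varepsilon^4/20 .$$
The input is $\delta$-small. It is either an AGAP instance with $|G|\le\frac m2$ for all groups, or a Group GAP instance with $|G|=O(\log n)$ for all groups.

### 2.1 Basic Definitions and Tools

#### 2.1.1 The Linear Relaxation

A *placement* of a group $G$ is a feasible packing $\pi$ of $G$ alone. In AGAP it uses distinct bins. Let $\Pi_G$ be the set of placements of $G$. We write $p(\pi)$ for the profit of $\pi$, and $z_j(\pi)$ for the total size that $\pi$ puts in bin $j$.

For $0\le s\le\frac12$, define
$$w_s(z)=\begin{cases}0&\text{if } z<s,\\ z&\text{if } s\le z\le 1-s,\\ 1&\text{if } z>1-s.\end{cases}$$
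Let $\mathcal S$ consist of $0$, $\frac12$, and all values at most $\frac12$ that one group can put in one bin. In AGAP these are item sizes, and in Group GAP they are sizes of subsets of a group. In both cases $\mathcal S$ has polynomial size. Our relaxation is the following.

$$\begin{aligned}
\text{maximize}\quad&\sum_\pi p(\pi)\,\lambda_\pi\\
\text{subject to}\quad&\sum_{\pi\in\Pi_G}\lambda_\pi\le1&&\text{for every group }G,\\
&\sum_\pi w_s(z_j(\pi))\,\lambda_\pi\le1&&\text{for every bin } j\text{ and } s\in\mathcal S,\qquad(1)\\
&\lambda\ge0 .
\end{aligned}$$

We denote its optimal value by $\mathrm{LP}$.

**Lemma 1.** *We have $\mathrm{LP}\ge\mathrm{OPT}$, and an optimal solution $\lambda$ with polynomial support can be found in polynomial time.*

The proof is in the Appendix.

#### 2.1.2 Proposals and Slots

Each group $G$ independently *chooses* the placement $\pi\in\Pi_G$ with probability $\theta\lambda_\pi$. With the remaining probability it chooses nothing.

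A *bundle* of bin $j$ is a pair $a=(\pi,j)$ with $\lambda_\pi>0$ and $z_j(\pi)>0$. It stands for the items that $\pi$ puts in bin $j$, so in AGAP it is a single item. Let $z_a$ be the size of these items, $p_a$ their profit in bin $j$, and $q_a=\theta\lambda_\pi$.

The bundle is *proposed* if $\pi$ is chosen, which happens with probability $q_a$. A group proposes at most one bundle to each bin. A bundle is *big* if $z_a>\frac12$, and *small* otherwise.

We also give each bin one *dummy* big bundle, with $z_a=1$, $p_a=0$ and $q_a=4\varepsilon$. It is never proposed. By (1), the bundles of any one bin, including the dummy, satisfy
$$\sum_a q_a\,w_s(z_a)\le\theta+4\varepsilon=\tfrac12\qquad\text{for all } s\in\mathcal S.\tag{2}$$

The *slot* $H_j$ of bin $j$ is either empty or one of the big bundles of the bin. Its size $z(H_j)$ is the size of that bundle, or $0$ if the slot is empty. A nonempty slot is *occupied* if its bundle is proposed, and *reserved* otherwise.

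**Theorem 2 (Contention resolution with reserved capacity).** *For each bin $j$, one can compute in polynomial time a slot $H_j$ and a set $K_j$ of proposed bundles, called* kept*, with the following properties.*

1. *$H_j$ depends only on the big bundles proposed to bin $j$ and on a private random coin. For every big bundle $a$ of the bin, $\Pr[H_j=a]=q_a$.*
2. *If the slot is occupied, then $H_j$ is kept. No other big bundle is kept. The kept small bundles have total size at most $1-z(H_j)$.*
3. *The expected profit of $K_j$ is at least $\frac{1-\varepsilon}2\sum_a q_ap_a$, where the sum is over the bundles of bin $j$.*

We prove Theorem 2 in Section 3.

Order the big bundles of all the bins by non-increasing size, with the dummies first. For a big bundle $a$, let $N(a)$ be the number of proposed big bundles up to and including $a$ in this order. Let $Y(a)$ be the number of bins whose slot is a bundle up to and including $a$. By Property 1,
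$$\mathbb E[Y(a)]=\mathbb E[N(a)]+4\varepsilon m\qquad\text{for every non-dummy big bundle }a.\tag{3}$$

We call the outcome *balanced* if both of the following hold.

* The groups that chose a placement have total size at most $(\frac12-\varepsilon)m$.
* $Y(a)\ge N(a)+\varepsilon m$ for every non-dummy big bundle $a$.

**Lemma 3.** *For every $\pi$ with $\lambda_\pi>0$, conditioned on $\pi$ being chosen, the outcome is balanced with probability at least $1-\varepsilon$.*

The proof is a second moment computation, given in the Appendix. The last tool is proved in Section 4.

**Theorem 4.** *Given a balanced outcome, one can find in polynomial time a feasible packing of all the groups that chose a placement. Its profit is at least $1-\varepsilon$ times the total profit of the kept bundles.*

### 2.2 The Algorithm

**Algorithm 1.**

1. Compute an optimal solution $\lambda$ of the relaxation.
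2. Let each group independently choose $\pi$ with probability $\theta\lambda_\pi$.
3. Use Theorem 2 to compute the slot and the kept bundles of each bin.
4. If the outcome is balanced, return the packing of Theorem 4. Otherwise, return the empty solution.

**Theorem 5.** *Let $\varepsilon\in(0,\frac1{20}]$. On $\frac{\varepsilon^4}{20}$-small instances of AGAP with $|G|\le\frac m2$, and of Group GAP with $|G|=O(\log n)$, Algorithm 1 runs in polynomial time and has expected profit at least $(\frac14-3\varepsilon)\mathrm{OPT}$.*

*Proof.* Let $P$ be the total profit of the kept bundles. Theorem 2 gives $\mathbb E[P]\ge\frac{1-\varepsilon}2\,\theta\,\mathrm{LP}$.

The value $P$ is at most the total profit of the chosen placements. By Lemma 3, the unbalanced outcomes therefore contribute at most $\sum_\pi\theta\lambda_\pi p(\pi)\cdot\varepsilon=\varepsilon\theta\,\mathrm{LP}$ to $\mathbb E[P]$. By Theorem 4, the expected profit of the output is at least
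$$(1-\varepsilon)\left(\tfrac12-\tfrac{3\varepsilon}2\right)\left(\tfrac12-4\varepsilon\right)\mathrm{LP}\ \ge\ \left(\tfrac14-3\varepsilon\right)\mathrm{OPT}.\qquad\blacksquare$$

## 3 Contention Resolution with Reserved Capacity

In this section we fix a bin and write $H$ for its slot. The slot is determined first, and the small bundles compete for the remaining space.

**Proof of Theorem 2.** Fix an order of the groups. Let $g_G$ be the probability that $G$ proposes a big bundle to the bin. By (2) with $s=\frac12$, we have $\sum_{a\text{ big}}q_a\le\frac12$. In particular, $\sum_G g_G\le\frac12$.

If some big bundle is proposed, let $H$ be the one that belongs to the earliest group, and keep it. A non-dummy big bundle $a$ of group $G$ is selected in this way with probability
$$r_a=q_a\prod_{G'\text{ before }G}(1-g_{G'})\ \ge\ \frac{q_a}2 .$$
For the dummy, set $r_a=0$.

The probability that no big bundle is proposed is $r_0=1-\sum_{a\text{ big}}r_a$. In that event, set $H=a$ with probability $(q_a-r_a)/r_0$ for each big bundle $a$, and leave $H$ empty with the remaining probability. This is well defined, since $\sum_{a\text{ big}}(q_a-r_a)\le\frac12-(1-r_0)\le r_0$. Property 1 follows.

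Next, apply a knapsack FPTAS to the proposed small bundles, with capacity $1-z(H)$ and accuracy $1-\varepsilon$. Keep the bundles that it returns. Property 2 follows.

Every non-dummy big bundle is kept with probability at least $q_a/2$. For Property 3 it thus suffices to exhibit a random set of proposed small bundles that always fits in capacity $1-z(H)$ and contains each small bundle $a$ with probability $q_a/2$. We construct this set by a process that is used only in the analysis.

Scan the small bundles of the bin in a fixed order of non-increasing size. When $a$ is reached, let $Z_a$ be the total size of the bundles accepted so far, and define
$$\Phi_a=w_{z_a}(z(H))+2Z_a .$$
Accept $a$ if it is proposed, $\Phi_a<1$, and an independent coin of bias $\alpha_a$ comes up heads. The biases are defined below.

*The accepted bundles fit.* Suppose that $\Phi_a<1$. Then $z(H)\le1-z_a$ and $w_{z_a}(z(H))=z(H)$. If $Z_a=0$, then $a$ fits. Otherwise $Z_a\ge z_a$ by the order of the scan, so
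$$z(H)+Z_a+z_a\le z(H)+2Z_a=\Phi_a<1 .$$

*The acceptance probabilities.* Assume inductively that every bundle $c$ before $a$ is accepted with probability exactly $q_c/2$. We will show that
$$\Pr[\Phi_a\ge1\mid a\text{ is proposed}]\le\tfrac12 .\tag{4}$$
We can then set $\alpha_a=1/\big(2\Pr[\Phi_a<1\mid a\text{ is proposed}]\big)\le1$. With this choice $a$ is accepted with probability exactly $q_a/2$, which completes the induction.

Let $s=z_a$. Each small bundle $c$ before $a$ has $s\le z_c\le\frac12$, so $w_s(z_c)=z_c$. By Property 1, the induction hypothesis and (2),
$$\mathbb E[\Phi_a]=\sum_{c\text{ big}}q_c\,w_s(z_c)+2\sum_{\substack{c\text{ small}\\ c\text{ before }a}}\frac{q_c}2\,z_c\ \le\ \frac12 .\tag{5}$$

It remains to deal with the conditioning in (4). Let $G$ be the group of $a$, and let $\mathcal E$ be the event that $G$ proposes no big bundle to this bin. If $\mathcal E$ fails, then the slot is nonempty and $\Phi_a>\frac12$. Hence (5) implies $\mathbb E[\Phi_a\mid\mathcal E]\le\frac12$, and Markov's inequality gives
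$$\Pr[\Phi_a\ge1\mid\mathcal E]\le\tfrac12 .\tag{6}$$

Now fix the choices of all other groups and all the coins. Compare run $0$, in which $G$ proposes nothing to the bin, with run $1$, in which $G$ proposes a small bundle $a'$. The slot is the same in both runs. Using superscripts for the runs, we claim that
$$\Phi_a^0\ge1\quad\Longrightarrow\quad\Phi_a^1\ge1 .\tag{7}$$

If the runs make the same decision on every bundle before $a$ other than $a'$, then $\Phi_a^1\ge\Phi_a^0$ and the claim holds. Otherwise, let $c\ne a'$ be the first bundle on which they differ; it precedes $a$. Before reaching $c$, run $1$ has accepted the same bundles as run $0$, and possibly $a'$. So the disagreement means that $\Phi_c^0<1\le\Phi_c^1$.

The inequality $\Phi_c^0<1$ gives $z(H)\le1-z_c\le1-s$. Therefore $w_s(z(H))=z(H)=w_{z_c}(z(H))$, and so $\Phi_a^1\ge\Phi_c^1\ge1$. This proves (7).

When $G$ proposes $a$ itself, $\Phi_a$ takes the same value as in run $0$. The choice of $G$ is independent of everything we fixed. Thus (7) shows that the probability in (4) is at most the probability in (6). This proves (4). $\blacksquare$

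## 4 Filling Phase

We now pack the proposed bundles that were not kept. In AGAP, an item of the same group may be in the way. We ensure that there are always many candidate bins, so that the cheapest such item can be evicted at little cost.

**Proof of Theorem 4.** Start with the kept bundles in their bins. This is feasible, since a group proposes at most one bundle to each bin. We pack the remaining items in three steps.

**Step 1: big bundles.** Process the proposed big bundles that were not kept, in the order of Section 2.1.2. Consider such a bundle $a$. The occupied slots are exactly the kept big bundles, and they contribute equally to $Y(a)$ and $N(a)$.

Since $Y(a)\ge N(a)+\varepsilon m$, at least $\varepsilon m$ reserved slots of size at least $z_a$ are still unused. Put $a$ in one of them. The capacity is respected by Property 2 of Theorem 2.

In AGAP we prefer a candidate bin that has no item from the group of $a$. If there is none, then each candidate contains a kept small item of that group. We choose the bin in which this item has the least profit, and evict the item.

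After this step, all unpacked items have size at most $\frac12$. The total size of all selected items is at most $(\frac12-\varepsilon)m$, so at any time at least $2\varepsilon m$ bins have load at most $\frac12$. In Group GAP we put each remaining item in such a bin, and we are done. The next two steps concern AGAP.

**Step 2: items of size above $\varepsilon$.** Consider an unpacked item of this kind, from a group $G$. The group has at most $\delta m/\varepsilon\le\varepsilon m$ items of size above $\varepsilon$. Hence at least $\varepsilon m$ bins have load at most $\frac12$ and contain none of these items.

If one of these bins has no item of $G$, use it. Otherwise, each of them contains a kept item of $G$ of size at most $\varepsilon$. Evict the least profitable of these, and use its bin.

**Step 3: items of size at most $\varepsilon$.** At most $(\frac12-\varepsilon)m/(1-\varepsilon)\le\frac m2$ bins have load above $1-\varepsilon$. Fewer than $\frac m2$ bins contain another item of the same group. So each remaining item can be packed without an eviction.

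It remains to bound the loss. Let $P_G$ be the profit of the kept items of $G$. An evicted item of $G$ is the cheapest among at least $\varepsilon m$ kept items of $G$, so its profit is at most $P_G/(\varepsilon m)$.

Each such eviction is caused by packing an item of $G$ of size above $\varepsilon$, and an item packed in these steps is never evicted. Thus $G$ suffers at most $\delta m/\varepsilon$ evictions. It loses at most $(\delta/\varepsilon^2)P_G\le\varepsilon P_G$. $\blacksquare$

## 5 Groups of Large Size

We now remove the assumption on group sizes in AGAP.

**Theorem 6.** *For every $\varepsilon>0$, AGAP with $|G|\le\frac m2$ has a randomized polynomial-time approximation algorithm with ratio $\big(4+\frac{3e}{e-1}\big)^{-1}-\varepsilon$. For small $\varepsilon$ this ratio exceeds $\frac1{8.75}$.*

A solution contains only a constant number of large groups, so we can enumerate them. They are packed using the next lemma. For a collection $\mathcal A$ of groups, let $\mathrm{OPT}(\mathcal A)$ be the maximum profit of a feasible packing of all of $\mathcal A$.

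**Lemma 7.** *Fix an integer $K$ and $\eta,\varepsilon\in(0,\frac12)$. Let $\mathcal A$ consist of at most $K$ groups, each with at most $\frac m2$ items. Suppose that $|\mathcal A|\le2$, or that $\mathcal A$ has total size at most $(\frac12-\eta)m$. Then $\mathcal A$ can be packed, and one can obtain expected profit at least $(1-e^{-1}-2\varepsilon)\mathrm{OPT}(\mathcal A)$ in polynomial time.*

*Proof.* A *configuration* is a possibly empty set of items of $\mathcal A$, of total size at most $1$, with at most one item from each group. There are at most $(n+1)^K$ configurations.

Consider the linear program that gives each bin a distribution over configurations, covers each item with total mass exactly $1$, and maximizes the expected profit. Every packing of $\mathcal A$ is a feasible solution.

Given a feasible solution, let the bins sample their configurations independently. Leave each sampled item only in its most profitable bin among those that sampled it. By [7], the expected profit is at least $1-e^{-1}$ times the value of the solution. It remains to pack the items that no bin sampled, which we call *missing*.

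If $|\mathcal A|\le2$, there are at most $m$ items. Then the program is feasible, and each missing item can be given an empty bin. So assume from now on that the total size is at most $(\frac12-\eta)m$.

We first show that $\mathcal A$ fits in $m'=m-\lfloor\eta m\rfloor$ bins. Pack the items greedily in non-increasing order of size. There are at most $m'$ items of size above $\frac12$, and each gets its own bin.

Suppose that an item of size $s\le\frac12$ cannot be packed. Some $r<\frac m2$ bins contain an item of its group, of size at least $s$. Each of the other $m'-r$ bins has load above $1-s$. The total load therefore exceeds
$$rs+(m'-r)(1-s)\ \ge\ m'(1-s)-\tfrac m2(1-2s)\ \ge\ \tfrac m2-\eta m,$$
which is a contradiction.

If $m$ is below a constant $m_0=m_0(K,\eta,\varepsilon)$, there are only constantly many items, and we use exhaustive search. Otherwise, we sample from a mixture of two solutions: an optimal solution of the program with weight $1-\varepsilon$, and the packing in $m'$ bins with weight $\varepsilon$. Let $\gamma=\varepsilon\eta/(4K)$. The expected number of bins that sample the empty configuration is at least $\varepsilon\lfloor\eta m\rfloor\ge2K\gamma m$.

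Order the items of each group by non-increasing size. The number of bins that sample one of the first $t$ items of a given group is a sum of independent indicators with mean $t$. By Hoeffding's inequality, both of the following hold except with probability at most $Kme^{-2\gamma^2m}$.

* For every group and every $t$, this number is at least $t-\gamma m$.
* At least $K\gamma m$ bins sample the empty configuration.

Assume that both hold. Each discarded copy of a sampled item leaves a *vacancy*. Among the first $t$ items of a group, the number of missing items exceeds the number of vacancies by at most $\gamma m$.

Process the missing items of each group in order. Put each in an unused vacancy of an earlier item of its group, if there is one. This preserves feasibility, and leaves at most $\gamma m$ items per group. Each of these gets an empty bin.

If one of the two conditions fails, return any packing of $\mathcal A$. Since the bins can be permuted, $\mathrm{OPT}(\mathcal A)\ge p_{i,j}$ for every item $i$ of $\mathcal A$ and every bin $j$. So the sampled profit never exceeds $Km\,\mathrm{OPT}(\mathcal A)$. For large enough $m_0$, failure costs at most $\varepsilon\,\mathrm{OPT}(\mathcal A)$ in expectation. $\blacksquare$

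**Proof of Theorem 6.** Take $\varepsilon\le\frac1{20}$ and $\delta=\varepsilon^4/20$. Call a group *large* if $s(G)>\delta m$. Run Algorithm 1 on the groups that are not large. Also run Lemma 7, with $K=\lfloor1/\delta\rfloor$ and $\eta=\delta/2$, on every collection of large groups that satisfies its hypothesis. Return the best solution found.

An optimal solution contains at most $K$ large groups. Add them one at a time to a collection $\mathcal A_1$, as long as its total size stays at most $(\frac12-\eta)m$. Set aside the first group that does not fit. Repeat with the remaining groups to form $\mathcal A_2$.

If two groups were set aside, then together with $\mathcal A_1$ and $\mathcal A_2$ they have size above $(1-\delta)m$, so no large group remains. Let $\mathcal A_3$ consist of the groups set aside, of which there are at most two. All three collections satisfy the hypothesis of Lemma 7.

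Let $V_1,V_2,V_3$ be the profits of these collections in the optimal solution, and let $V_0$ be its remaining profit. The expected profit $A$ of our output satisfies
$$A\ge(\tfrac14-3\varepsilon)V_0,\qquad A\ge(1-e^{-1}-2\varepsilon)V_i\quad(i=1,2,3).$$
Hence $\mathrm{OPT}\le\big(4+\frac{3e}{e-1}+O(\varepsilon)\big)A$. Rescaling $\varepsilon$ gives the theorem. $\blacksquare$

## 6 Hardness of Approximation

### 6.1 The Ratio $\frac14$ Is Optimal

The *expansion* of a vertex set $S$ in a regular graph is the probability that a random neighbor of a random vertex of $S$ lies outside $S$.

The Small Set Expansion Hypothesis (SSEH) [13, 14] states that for every $\eta>0$ there is $\beta>0$ for which the following two cases are NP-hard to distinguish, given a regular graph with vertex set $V$.

* **Yes:** some set of $\beta|V|$ vertices has expansion at most $\eta$.
* **No:** every set of $\beta|V|$ vertices has expansion at least $1-\eta$.

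**Theorem 8.** *Assume SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For all $\varepsilon,\delta>0$, neither AGAP nor Group GAP has a randomized polynomial-time $(\frac14+\varepsilon)$-approximation. This holds even for $\delta$-small instances in which $|G|\le\frac m2$ and $|G|$ is bounded by a constant depending only on $\varepsilon$.*

*Proof.* Let $\varepsilon\le\frac1{20}$ and $\eta=\varepsilon^5/5$. Take $\beta$ from SSEH, and let $k=\beta|V|$. We may assume that $k$ is sufficiently large. Let $d$ be a large constant depending on $\varepsilon$ and $\beta$.

*Construction.* Let $M$ be a power of two in $[k/\varepsilon,2k/\varepsilon)$. Let $\mathcal H$ be a pairwise independent family of functions $V\to[M]$, of polynomial size. The bins are the pairs in $\mathcal H\times[M]$, so $m=|\mathcal H|M$.

For each vertex $v$, create $L=\lfloor(1-2\varepsilon)m/k\rfloor$ groups. Note that $(1-3\varepsilon)m\le kL\le(1-2\varepsilon)m$. Each group of $v$ contains the following items.

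* One *blocker*, of size $1$ and no profit.
* $d$ *light* items, each of size $1/(dm)$. Each light item independently draws a random neighbor $u$ of $v$ and a random $h\in\mathcal H$. It has profit $1$ in its *target* bin $(h,h(u))$, and $0$ elsewhere.

Each group has $d+1$ items and size at most $2$. So the instance meets the stated restrictions when $k$ is large.

*The Yes case.* Let $S$ be a set of $k$ vertices with expansion at most $\eta$. There are at most $|\mathcal H|k\le\varepsilon m$ bins of the form $(h,h(u))$ with $u\in S$. Extend them to a set $B$ of exactly $m-kL$ bins.

Select the $kL$ groups of the vertices of $S$, and put their blockers outside $B$. Their light items have total size at most $1$. A light item goes to its target if the target is in $B$ and is not shared with another item of its group. The other light items go to arbitrary bins of $B$, keeping the items of each group apart. This is possible because $|B|\ge d$.

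The packing is feasible for both problems. The expected fraction of selected light items that do not earn their profit is at most $\eta+d/|\mathcal H|\le2\varepsilon$. By Markov's inequality, with probability at least $\frac34$,
$$\mathrm{OPT}\ge(1-8\varepsilon)\,dkL\ge(1-11\varepsilon)\,dm .$$

*The No case.* For a set $B$ of bins, let $f_v(B)$ be the probability that a light item of $v$ has its target in $B$. We claim that for every $B$ and every set $A$ of $\lceil\varepsilon k\rceil$ vertices,
$$\frac1{|A|}\sum_{v\in A}f_v(B)\le\frac{|B|}m+2\varepsilon .\tag{8}$$

Let $\nu$ be the distribution of a random neighbor of a random vertex of $A$. Let $T=\{u:\nu(u)>\varepsilon^2/M\}$. Then $|T|<2k/\varepsilon^3$, so $T$ can be split into at most $5/\varepsilon^3$ parts of at most $k/2$ vertices each.

Each part $T'$ lies, together with $A$, in a set of $k$ vertices. That set has expansion at least $1-\eta$, so $|A|\,\nu(T')\le\eta k$. Summing over the parts gives $\nu(T)\le5\eta/\varepsilon^4=\varepsilon$.

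Outside $T$ we use the standard argument of the leftover hash lemma [9]. Let $X_{h,b}=\nu(h^{-1}(b)\setminus T)$. For fixed $b$ and random $h$, this variable has mean $\mu=\nu(V\setminus T)/M\le1/M$. By pairwise independence, its variance is at most $\frac1M\sum_{u\notin T}\nu(u)^2\le\varepsilon^2/M^2$. Thus $\mathbb E_h|X_{h,b}-\mu|\le\varepsilon/M$, and
$$\frac1{|\mathcal H|}\sum_{(h,b)\in B}X_{h,b}\le\frac{|B|}m+\varepsilon .$$
Adding $\nu(T)$ proves (8).

Fix $B$. By (8), fewer than $\varepsilon k$ vertices have $f_v(B)>|B|/m+2\varepsilon$. These vertices have at most $\varepsilon m$ groups in total.

Call a group *lucky* if more than $(|B|/m+3\varepsilon)d$ of its targets are in $B$. By Hoeffding's inequality, a group of any other vertex is lucky with probability at most $\rho=e^{-2\varepsilon^2d}$, independently of the other groups. There are at most $m/\beta$ groups. So the probability that at least $\varepsilon m$ of these other groups are lucky is at most
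$$\Big(\frac{e\rho}{\beta\varepsilon}\Big)^{\varepsilon m}\le4^{-m},$$
provided that $d$ is large enough. By a union bound, with probability at least $1-2^{-m}$, every set $B$ has at most $2\varepsilon m$ lucky groups.

Consider a solution of either problem that selects $xm$ groups. Their blockers fill $xm$ bins completely, so all light items lie in the remaining set $B$ of $(1-x)m$ bins. The profit is at most
$$xm\,(1-x+3\varepsilon)\,d+2\varepsilon md\ \le\ \left(\tfrac14+5\varepsilon\right)dm .$$

The ratio between the bounds in the two cases tends to $\frac14$ as $\varepsilon\to0$. An algorithm with a better expected ratio, repeated constantly many times, would therefore distinguish the cases. $\blacksquare$

### 6.2 Groups of Unrestricted Cardinality

We use the following theorem of Guruswami et al. [8]. Under the Exponential Time Hypothesis (ETH), there is a constant $\gamma>0$ with this property. Given a binary constraint satisfaction problem on a graph of $k$ variables with alphabet $[N]$, no algorithm running in time $f(k)N^{O(1)}$, for any computable $f$, distinguishes the following two cases.

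* The instance is satisfiable.
* Every assignment satisfies at most a $1-\gamma$ fraction of the constraints.

**Theorem 9.** *Under ETH, for every $\delta>0$, AGAP with unrestricted group cardinalities has no deterministic polynomial-time constant-factor approximation. This holds even for $\delta$-small instances in which profits do not depend on the bin.*

*Proof.* Let the given instance have $C$ constraints, where $2\le C\le k^2$. Fix a constant $t$ large enough that $R=C^t\ge\max\{2,2/\delta\}$. Define
$$Q=4R,\qquad n_\ell=Q^{k+1-\ell}\quad(0\le\ell\le k),\qquad m=n_0,\qquad b(\ell,x)=R^{-2(\ell N+x)} .$$
The value $b(\ell,x)$ drops by a factor of at least $R^2$ whenever $(\ell,x)\in[k]\times[N]$ increases lexicographically. We also have
$$R\sum_{\ell'>\ell}n_{\ell'}\le\frac{n_\ell}2\qquad(0\le\ell\le k).\tag{9}$$

Create one group for each $t$-tuple of constraints and each assignment to their variables that satisfies all of them. Suppose that the variables are $\ell_1<\dots<\ell_r$, with values $x_1,\dots,x_r$. For each $i\in[r]$, the group contains the following items.

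* $n_{\ell_i}$ *big* items of size $1-b(\ell_i,x_i)$.
* Items of *type $i$*, of size $b(\ell_i,x_i)/R$. Their number is chosen so that the big items and the items of types $1,\dots,i$ together number exactly $m-n_{\ell_i}/2$.

By (9), the required numbers are non-negative. One item of each group has profit $1$ in every bin, and all other profits are $0$. Each group has size at most $m/(Q-1)+m/R\le\delta m$. The construction takes time $f(k)N^{O(t)}$ for a computable $f$.

We claim that a collection of groups can be packed if and only if their assignments are pairwise consistent.

Suppose that $G$ gives the value $x$ to variable $\ell$, and $G'$ gives it a value $x'>x$. Then $G'$ has $n_\ell$ big items that each leave free space $b(\ell,x')<b(\ell,x)/R$. The group $G$ has $m-n_\ell/2$ items of size at least $b(\ell,x)/R$. These must go to distinct bins and avoid those $n_\ell$ bins, which is impossible.

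Conversely, a consistent collection has at most one group per tuple, and so at most $R$ groups. Let $\sigma$ be a common extension of their assignments. Give each big item its own bin, which is possible by (9). A bin has *level* $\ell$ if it holds a big item of variable $\ell$, and level $0$ if it holds no big item.

For each group, list the bins that do not hold its own big items, by non-decreasing level. Put its remaining items in the first bins of this list, one per bin, in increasing order of type. At least $n_{\ell_i}/2$ bins of the list come after each item of type $i$. By (9), at most $n_{\ell_i}/2$ bins have level above $\ell_i$. So each item of type $i$ lands in a bin of level at most $\ell_i$.

A bin of level $\ell\ge1$ thus receives at most $R$ further items, each of size at most $b(\ell,\sigma_\ell)/R$. They fit in its free space. A bin of level $0$ receives at most $R$ items, each of size at most $1/R$. This proves the claim.

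Hence $\mathrm{OPT}=R$ if the instance is satisfiable, and $\mathrm{OPT}\le(1-\gamma)^tR$ in the other case. Since $t$ can be any large constant, the theorem follows. $\blacksquare$

## 7 Discussion and Future Work

For groups of small size and at most $\frac m2$ items, we showed that the approximation threshold of AGAP is $\frac14$, assuming SSEH. Several questions remain.

When a group may take a constant fraction of the capacity, the threshold for AGAP lies between $\frac1{8.75}$ and $\frac14$. Our algorithm treats the large groups separately, because their random choices are not concentrated. A joint treatment might reach $\frac14$.

For Group GAP, the bound on cardinality is used only to solve the relaxation in Lemma 1. Without this bound, optimizing the placement of even one group is a GAP instance. It is open whether the loss from approximating that instance can be absorbed by the slack in Theorem 2.

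Finally, the groups in Theorem 9 have almost $m$ items. We do not know how the approximability of AGAP changes as the maximum cardinality grows from $\frac m2$ to $m$.

## A Appendix

### A.1 Some Proofs

**Proof of Lemma 1.** A feasible packing gives a placement for each selected group. Set $\lambda_\pi=1$ for these placements, and consider constraint (1) for a bin $j$ and a value $s$.

If some group puts more than $1-s$ in the bin, then every other group puts less than $s$ there, and the left side equals $1$. Otherwise $w_s(z)\le z$ for every term, and the left side is at most the load of the bin. Hence $\mathrm{LP}\ge\mathrm{OPT}$.

The dual program has polynomially many variables. Let $\mu_{j,s}$ be the dual variables of (1). Separation requires, for each group, a placement that maximizes
$$p(\pi)-\sum_j\sum_{s\in\mathcal S}\mu_{j,s}\,w_s(z_j(\pi)).$$
This expression is a sum over the bins. The term of a bin depends only on the items placed there, and is $0$ if there are none.

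In AGAP, the maximization is a maximum weight bipartite matching that saturates $G$. In Group GAP, it is solved by dynamic programming over prefixes of the bins and subsets of $G$, in time $3^{|G|}$ times a polynomial. The ellipsoid method then gives an optimal primal solution with polynomial support. $\blacksquare$

**Proof of Lemma 3.** Let $W$ be the total size of the groups that chose a placement. Constraint (1) with $s=0$ gives $\mathbb E[W]\le\theta m$. The variable $W$ is a sum of independent terms in $[0,\delta m]$.

After conditioning on the choice of one group, its mean is at most $(\theta+\delta)m\le(\frac12-2\varepsilon)m$, and its variance is at most $\delta m^2$. By Chebyshev's inequality, the first condition of balance fails with conditional probability at most $\delta/\varepsilon^2\le\varepsilon/2$.

The second condition is vacuous unless there is a non-dummy big bundle. If there is one, then $\delta m>\frac12$, so every non-dummy bundle has $q_a\le\frac12\le\varepsilon m/2$. The non-dummy big bundles have total $q$-mass at most $\frac m2$. We can therefore cut their sequence into at most $1/\varepsilon+1$ consecutive blocks, each of $q$-mass at most $\varepsilon m$.

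For a block with first bundle $a$ and last bundle $a'$, let $D=Y(a)-N(a')$. Both $Y$ and $N$ are non-decreasing along the order, so it suffices that $D\ge\varepsilon m$ for every block. By (3), $\mathbb E[D]\ge3\varepsilon m$.

The variable $D$ is a function of the independent choices of the groups and the private coins of the bins. Let $b_G$ be the number of big bundles that $G$ proposes. Then $b_G\le2\delta m$ and $\sum_G\mathbb E[b_G]\le\frac m2$. It follows that $\sum_G\mathbb E[b_G^2]\le\delta m^2$.

Replace the choice of $G$ by another choice, which has $b'_G$ big bundles. By Property 1 of Theorem 2, this changes $D$ by at most $2(b_G+b'_G)\le8\delta m$. Changing one coin changes $D$ by at most $1$.

Hence, after conditioning on the choice of one group, the mean of $D$ is at least $3\varepsilon m-8\delta m\ge2\varepsilon m$.

The Efron–Stein inequality [15] bounds the variance of a function of independent inputs by half the sum of the expected squared changes caused by resampling each input. Here it bounds the conditional variance of $D$ by
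$$\frac12\sum_G\mathbb E\big[4(b_G+b'_G)^2\big]+\frac m2\ \le\ 8\delta m^2+\frac m2\ \le\ 9\delta m^2 .$$
By Chebyshev's inequality and a union bound over the blocks, the second condition fails with conditional probability at most
$$\Big(\frac1\varepsilon+1\Big)\frac{9\delta}{\varepsilon^2}=\frac{9\varepsilon(1+\varepsilon)}{20}\le\frac\varepsilon2 .\qquad\blacksquare$$
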